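# Inverse scattering transform and all localized time-periodic solutions of the nonlocal Lakshmanan–Porsezian–Daniel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth time-periodic solutions of the nonlocal Lakshmanan–Porsezian–Daniel (LPD) equation that have bounded derivatives and vanish at spatial infinity. No decay rate and no spectral condition is assumed, and both signs of the nonlinearity are treated. Jost functions are constructed from the monodromy matrix in time and are proved to be rational in the spectral parameter. This gives a bijection between the solutions and explicit finite spectral data, each solution being a quotient of Hankel determinants. Besides the classical solitons with simple poles, the list contains double-pole solitons and embedded solitons with $1/x$ tails. The defocusing equation has nonzero solutions exactly when the fourth-order coefficient $\delta$ is nonzero. We also determine all frequencies of standing waves. The classification holds for every unreduced AKNS flow with a real polynomial dispersion relation of degree at least two.

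## 1. Introduction

Waves that are localized in space and periodic in time are a characteristic feature of integrable equations. The inverse scattering transform (IST) produces them when the reflection coefficients are set to zero, but this does not show that all of them have been found. The question is delicate for the nonlocal equations of Ablowitz and Musslimani [1, 2]. Their eigenvalues in the two half-planes are unrelated, and their solitons may have singularities.

Here we study the nonlocal LPD equation

$$
q_t+\tfrac i2(q_{xx}-2q^2r)+i\delta\big(q_{xxxx}-8qrq_{xx}-2q^2r_{xx}-6rq_x^2-4qq_xr_x+6q^3r^2\big)=0, \tag{1.1}
$$

where $r(x,t)=\gamma q^*(-x,t)$, $\gamma=\pm1$ and $\delta\in\mathbb R$. The sign $\gamma=1$ is called defocusing, and $\delta=0$ gives the nonlocal nonlinear Schrödinger (NLS) equation.

Equation (1.1) was introduced in [3]. Xun and Tian [4] developed its IST and obtained a time-periodic soliton formula. They assumed rapid decay, zero reflection, equally many simple eigenvalues in the two half-planes, and $\gamma=-1$. (The term $rq_x^2$ is misprinted as $rq^2$ in [4].) Other work treats Darboux transformations [5] and long-time asymptotics [6, 7]. Chen and Zhang [8] constructed double Wronskian solutions of the nonlocal NLS hierarchy for both signs, including multiple poles; see also [9]. These papers do not show that their solutions exhaust the time-periodic ones.

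For local equations, uniqueness of breathers is known within a quasimonochromatic ansatz [10, 11], and virial identities give nonexistence results [12]. The work closest in method is that of Lenells [13], which builds on [14]. It applies the monodromy matrix in time to Schwartz solutions of the local defocusing NLS equation on a half-line, and its constructive part assumes finitely many poles.

We work with the AKNS flow for independent functions $q,r$ that has a real polynomial dispersion relation $\Omega$ of degree $d\ge2$ (Section 2). Equation (1.1) is a reduction of the flow with $\Omega(\zeta)=8\delta\zeta^4-\zeta^2$. Fix $T>0$ and $\lambda\in\mathbb R$. A smooth solution on $\mathbb R^2$ is called **localized and $(T,\lambda)$-periodic** if each of its $x$-derivatives is bounded and

$$
q(x,t+T)=e^{-2i\lambda T}q(x,t),\qquad r(x,t+T)=e^{2i\lambda T}r(x,t),\qquad \lim_{|x|\to\infty}\sup_t(|q|+|r|)=0 .
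$$

Let $D=\prod_j(\zeta-\zeta_j)^{l_j}$ have degree $2N\ge2$, and let $\beta$ be an invertible residue class of polynomials modulo $D$. With $\varphi(\zeta)=\zeta x+\Omega(\zeta)t$, put

$$
f=(2i)^{1-2N}\sum_j\operatorname*{Res}_{\zeta=\zeta_j}\frac{\beta e^{-2i\varphi}}{D},\qquad \tau_n=\det\big(\partial_x^{a+b}f\big)_{0\le a,b<n},\qquad\tau_0=1. \tag{1.2}
$$

The pair $(D,\beta)$ is **admissible**, of order $N$, if the following conditions hold.

- **(A1)** For each $j$, $\Omega(\zeta_j)\in\lambda+\frac\pi T\mathbb Z$, and $(\zeta-\zeta_j)^{l_j}$ divides $\Omega(\zeta)-\Omega(\zeta_j)$.
- **(A2)** Real roots of $D$ have even multiplicity. The two open half-planes contain equally many roots, counted with multiplicity.
- **(A3)** $\tau_N$ has no zero on $\mathbb R^2$.

**Theorem 1.** *The formulas*

$$
q=\frac{\tau_{N+1}}{\tau_N},\qquad r=-\frac{\tau_{N-1}}{\tau_N} \tag{1.3}
$$

*define a bijection from the admissible pairs onto the nonzero localized $(T,\lambda)$-periodic solutions of the AKNS flow. Every admissible pair satisfies*

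$$
\sum_{\operatorname{Im}\zeta_j>0}l_j\,\Omega(\zeta_j)=\sum_{\operatorname{Im}\zeta_j<0}l_j\,\Omega(\zeta_j). \tag{1.4}
$$

*If $D$ has no real root, the solution decays exponentially. Otherwise there are constants $c_j^\pm\neq0$ such that*

$$
q=\frac1x\sum_{\zeta_j\in\mathbb R}c_j^\pm e^{-2i\varphi(\zeta_j)}+O(x^{-2}),\qquad x\to\pm\infty. \tag{1.5}
$$

For the nonlocal reduction, write $g^\#(x,t,\zeta)=g(-x,t,-\zeta^*)^*$.

**Theorem 2.** *Let $\Omega=8\delta\zeta^4-\zeta^2$.*

*(a) The nonzero localized $(T,\lambda)$-periodic solutions of (1.1) correspond exactly to the admissible pairs with*

$$
D^\#=D,\qquad \beta\beta^\#\equiv-\gamma \pmod D. \tag{1.6}
$$

*If $\gamma=1$, then $D$ has no root on $i\mathbb R$.*

*(b) Suppose that $D=D^\#$ has real coefficients and satisfies (A1) and (A2). If $\gamma=1$, suppose also that it has no root on $i\mathbb R$. Then $D$ belongs to such a solution.*

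*(c) If $\gamma=1$ and $\delta=0$, the only localized $(T,\lambda)$-periodic solution is zero. In all other cases there are solutions of arbitrarily large order, for every $T$ and $\lambda$.*

*(d) A nonzero localized standing wave $q=e^{-2i\lambda t}u(x)$ exists exactly for the following $\lambda$, where $\lambda_*=-1/(32\delta)$.*

| | $\delta<0$ | $\delta=0$ | $\delta>0$ |
|---|---|---|---|
| $\gamma=-1$ | all $\lambda$ | $\lambda\ge0$ | $\lambda\ge0$ or $\lambda\le\lambda_*$ |
| $\gamma=1$ | $\lambda>\lambda_*$ | none | $\lambda\le\lambda_*$ |

Thus zero reflection, finiteness of the spectrum and equality of the eigenvalue counts, which are hypotheses in [4], follow from periodicity. The hypotheses of simple poles, rapid decay and $\gamma=-1$ each exclude actual solutions. In particular, the solutions (1.5) are not in $L^1$, so they lie outside the usual IST.

The polynomial dressing in Section 4 is classical [15], as is the link between Hankel determinants and Padé approximation (see [16]). We do not claim the determinant construction as new. The main new step is the completeness proof in Section 3, whose product formula is modelled on the Baker function of finite-gap theory [17].

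Section 2 fixes the Lax pair. Sections 3 and 4 solve the direct and inverse problems and prove Theorem 1. Section 5 imposes the reduction. Section 6 completes the proof of Theorem 2 and gives explicit solitons.

## 2. Lax representation and compatibility condition

Let

$$
L=-i\zeta\sigma_3+U,\qquad U=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad\sigma_3=\operatorname{diag}(1,-1).
$$

We recall the standard construction of the hierarchy [17]. There is a formal series $\mathcal R=\sigma_3+\sum_{n\ge1}R_n\zeta^{-n}$ with

$$
\mathcal R_x=[L,\mathcal R],\qquad \mathcal R^2=I. \tag{2.1}
$$

It is unique, because the first equation determines the off-diagonal part of each $R_n$ recursively and the second determines the diagonal part. The entries of $R_n$ are polynomials without constant term in $q,r$ and their derivatives of order less than $n$.

The flow with dispersion relation $\Omega$ is the compatibility condition of

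$$
\Psi_x=L\Psi,\qquad\Psi_t=M\Psi,\qquad M=-i(\Omega\mathcal R)_+, \tag{2.2}
$$

where $(\cdot)_+$ is the polynomial part in $\zeta$. Both $L$ and $M$ are traceless. For $\Omega=8\delta\zeta^4-\zeta^2$ the equation for $q$ is (1.1), and under the reduction the equation for $r$ follows from it.

The substitution $(q,r,f,\Omega)\mapsto(e^{2i\lambda t}q,\,e^{-2i\lambda t}r,\,e^{2i\lambda t}f,\,\Omega-\lambda)$ reduces Theorem 1 to the case $\lambda=0$. We assume $\lambda=0$ in Sections 3 and 4 and put $\theta=T\Omega$.

## 3. Direct scattering problem

Let $(q,r)$ be a nonzero localized $T$-periodic solution, and set

$$
\varepsilon(x)=\sup_t\sum_{n\le2d}\big(|\partial_x^nq|+|\partial_x^nr|\big).
$$

This function is bounded. By interpolation on unit intervals, it tends to zero as $|x|\to\infty$. Superscripts $(1)$ and $(2)$ will denote the columns of a matrix.

### 3.1. Monodromy matrix

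Let $\Phi(x,y)$ be the transfer matrix of (2.2) from $y$ to $x$ at a fixed time. Let $Z(x,t,\zeta)$ be the transfer matrix from $t$ to $t+T$ at fixed $x$. Both are entire in $\zeta$ and have determinant one. Compatibility and periodicity give $Z_x=[L,Z]$ and $Z_t=[M,Z]$.

**Lemma 1.** *For all $x,t,\zeta$,*

$$
\|Z-e^{-i\theta\sigma_3}\|\le\frac{C\varepsilon(x)}{1+|\zeta|}\,e^{|\operatorname{Im}\theta|}.
$$

*Proof.* For bounded $\zeta$ we have $M=-i\Omega\sigma_3+O(\varepsilon)$, and Gronwall's inequality applies.

For large $\zeta$, put $\mathcal R_d=\sigma_3+\sum_{n=1}^dR_n\zeta^{-n}$ and $G=\frac12(I+\mathcal R_d\sigma_3)=I+O(\varepsilon/\zeta)$. Then

$$
\mathcal R_dG-G\sigma_3=\tfrac12(\mathcal R_d^2-I)\sigma_3=O(\varepsilon\zeta^{-d-1}),\qquad M=-i\Omega\mathcal R_d+O(\varepsilon/\zeta).
$$

The evolution equation gives $G_t=O(\varepsilon/\zeta)$. Hence

$$
G^{-1}MG-G^{-1}G_t=-i\Omega\sigma_3+O(\varepsilon/\zeta).
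$$

Gronwall's inequality gives the estimate for the monodromy of this system. Since $G$ is $T$-periodic, conjugation by $G$ gives it for $Z$. ∎

The trace of $Z$ does not depend on $x$. Letting $x\to\infty$ shows that it equals $2\cos\theta$. Define

$$
R=\frac{i(Z-\cos\theta\, I)}{\sin\theta}.
$$

Then $\operatorname{tr}R=0$, $R^2=I$, $R_x=[L,R]$ and $R_t=[M,R]$.

Enumerate all zeros $\zeta_j$ of $\sin\theta$, and let $\nu_j$ be their multiplicities. All but finitely many $\nu_j$ equal one. The matrix $R$ has a pole of some order $l_j$ at $\zeta_j$, with $0\le l_j\le\nu_j$. Away from these points, $R\to\sigma_3$ locally uniformly as $|x|\to\infty$.

Let $B_j$ be the open disc about $\zeta_j$ of radius $\rho_j=c(1+|\zeta_j|)^{1-d}$, and put $\mathcal G=\mathbb C\setminus\bigcup_jB_j$. Since $|\theta'|\asymp|\zeta|^{d-1}$ at infinity, the following hold for small fixed $c>0$:

- The closed discs are disjoint.
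- On $\mathcal G$, the distance from $\theta$ to $\pi\mathbb Z$ is bounded below.
- The large, asymptotically circular curves $|\theta|=\pi(n+\frac12)$ lie in $\mathcal G$.

Lemma 1 therefore gives

$$
\|R-\sigma_3\|\le\frac{C\varepsilon(x)}{1+|\zeta|}\qquad(\zeta\in\mathcal G). \tag{3.1}
$$

There are $O(X^d)$ zeros in $|\zeta|\le X$, so summing over dyadic annuli gives

$$
\sum_j\rho_j(1+|\zeta_j|)^{-2}<\infty. \tag{3.2}
$$

### 3.2. Jost functions

The Volterra equations are not available, because $q$ and $r$ need not be integrable. We replace them by a product over the poles of an eigenvector of $R$.

**Lemma 2.** *There is a matrix $W(x,t,\zeta)$, meromorphic in $\zeta$ with poles only at the $\zeta_j$, with the following properties.*

*(i) $We^{-i\varphi\sigma_3}$ solves (2.2), $\det W=1$, and $R=W\sigma_3W^{-1}$.*

*(ii) $W\to I$ as $x\to+\infty$, locally uniformly away from the $\zeta_j$.*

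*(iii) There are integers $n_j,\tilde n_j\ge0$, independent of $x$ and $t$, with $n_j+\tilde n_j=l_j$. The vectors $(\zeta-\zeta_j)^{n_j}W^{(1)}$ and $(\zeta-\zeta_j)^{\tilde n_j}W^{(2)}$ are holomorphic and nowhere zero in $B_j$.*

*Proof.* Fix $t$. Choose $x_0$ so that the right side of (3.1) is at most $\frac12$ for $x\ge x_0$. For such $x$, put $m=R_{21}/(1+R_{11})$. The vector $(1,m)^{\mathsf T}$ spans the eigenspace of $R$ for the eigenvalue $1$. This eigenspace is transported by $\Phi$, so for $x,y\ge x_0$ and $\zeta\in\mathcal G$,

$$
\Phi(x,y)\binom1{m(y)}=e^{-i\zeta(x-y)+g(\zeta)}\binom1{m(x)},\qquad g(\zeta)=\int_y^xqm\,ds=O(1/\zeta). \tag{3.3}
$$

Let $p_j(x,\zeta)$ be the monic polynomial whose roots are the poles of $m(x,\cdot)$ in $B_j$, with multiplicity. These poles are zeros of the holomorphic function $(\zeta-\zeta_j)^{\nu_j}(1+R_{11})$. By Rouché's theorem, $\deg p_j\le\nu_j$. The maximum principle for $(\zeta-\zeta_j)^{\nu_j}(R_{11}-1)$ shows that each root $\mu$ satisfies

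$$
|\mu-\zeta_j|\le\rho_j\Big(\frac{C\varepsilon(x)}{1+|\zeta_j|}\Big)^{1/\nu_j}. \tag{3.4}
$$

The vector $v(x)=p_j(x)(1,m(x))^{\mathsf T}$ is holomorphic and nowhere zero on $\overline{B_j}$. The same is true of the parallel vector $\Phi(x,y)v(y)$. Their ratio is thus holomorphic and zero-free, and (3.3) gives

$$
e^{g}=h\,\frac{p_j(x)}{p_j(y)}\quad\text{on }\partial B_j,
$$

with $h$ holomorphic and zero-free on $\overline{B_j}$. By the argument principle, $n_j=\deg p_j$ does not depend on $x$.

It follows that, on $\partial B_j$, the function $g$ is the sum of $\log(p_j(x)/p_j(y))$ and a function holomorphic in $B_j$. Here the logarithm is the branch outside $B_j$ that vanishes at infinity. Apply Cauchy's formula to $g$ in the part of $\mathcal G$ inside $|\theta|=\pi(n+\frac12)$. The outer integral tends to zero as $n\to\infty$, because $g=O(1/\zeta)$. Hence, in the interior of $\mathcal G$,

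$$
e^{g(\zeta)}=\frac{A(x,\zeta)}{A(y,\zeta)},\qquad A(x,\zeta)=\prod_j\frac{p_j(x,\zeta)}{(\zeta-\zeta_j)^{n_j}}. \tag{3.5}
$$

By (3.2) and (3.4), the product converges absolutely and defines a meromorphic function. It tends to $1$ as $x\to+\infty$, locally uniformly away from the $\zeta_j$.

Set $W^{(1)}=A\,(1,m)^{\mathsf T}$. By (3.3) and (3.5), $e^{-i\zeta x}W^{(1)}$ solves the $x$-equation for $x\ge x_0$, and we extend it to all $x$ by that equation. Properties (ii) and (iii) hold for this column, since $\Phi$ is entire and invertible. Construct $W^{(2)}$ in the same way from the other eigenvector $(-R_{12}/(1+R_{11}),1)^{\mathsf T}$.

The determinant of $W$ is independent of $x$, so it equals $1$. Thus $R=W\sigma_3W^{-1}$, or equivalently

$$
I+R=2W^{(1)}\,(W_{22},\,-W_{12}).
$$

The product of a nonzero column and a nonzero row is nonzero. Comparing leading Laurent coefficients gives $l_j=n_j+\tilde n_j$.

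Finally, let $Y$ be the transfer matrix from time $0$ to time $t$. It transports both solutions of the $x$-equation and eigenvectors of $R$. Therefore $YW(x,0)=W(x,t)E$, where $E$ is diagonal and independent of $x$. Letting $x\to+\infty$ gives $E=e^{-i\Omega t\sigma_3}$. This proves the $t$-equation and shows that $n_j,\tilde n_j$ do not depend on $t$. ∎

### 3.3. Scattering data

**Lemma 3.** *We have*

$$
(n_j,\tilde n_j)=\begin{cases}(l_j,0),&\operatorname{Im}\zeta_j>0,\\ (0,l_j),&\operatorname{Im}\zeta_j<0,\\ (l_j/2,\,l_j/2),&\zeta_j\in\mathbb R.\end{cases}
$$

*Proof.* Suppose $l_j\ge1$. Put $z=\zeta-\zeta_j$ and $X=W\operatorname{diag}(z^{n_j},z^{\tilde n_j})$. The columns of $X$ do not vanish, and $\det X=z^{l_j}$. Hence at $(x,t)=(0,0)$ there is a holomorphic germ $b(z)$ with $b(0)\ne0$ and $X^{(2)}\equiv bX^{(1)}$ modulo $z^{l_j}$. The transfer matrices are entire, so

$$
X^{(2)}\equiv b\,e^{-2i\varphi}X^{(1)}\pmod{z^{l_j}}\qquad\text{for all }x,t. \tag{3.6}
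$$

Take $t=0$ and let $x\to+\infty$. By Lemma 2(ii) and the maximum principle, $X\to\operatorname{diag}(z^{n_j},z^{\tilde n_j})$ on $B_j$. In the finite-dimensional algebra $\mathbb C[z]/(z^{l_j})$ we have

$$
X_{11}=b^{-1}e^{2i\zeta x}X_{12},\qquad X_{22}=b\,e^{-2i\zeta x}X_{21}.
$$

If $\operatorname{Im}\zeta_j>0$, the limit of the first relation is $z^{n_j}=0$, so $n_j=l_j$. If $\operatorname{Im}\zeta_j<0$, the second relation gives $\tilde n_j=l_j$.

For real $\zeta_j$, multiply the first relation by its image under $z\mapsto-z$:

$$
X_{11}(z)X_{11}(-z)=\frac{e^{4i\zeta_jx}X_{12}(z)X_{12}(-z)}{b(z)b(-z)}.
$$

The right side tends to zero, so $2n_j\ge l_j$. In the same way $2\tilde n_j\ge l_j$. Since $n_j+\tilde n_j=l_j$, both inequalities are equalities. ∎

**Lemma 4.** *Only finitely many $l_j$ are positive. The matrix $W$ is rational, $W(\infty)=I$, and $\sum n_j=\sum\tilde n_j$.*

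*Proof.* At a real pole, Lemma 3 gives $\nu_j\ge2$. So real poles are among the finitely many zeros of $\Omega'$.

Next let $\zeta_j$ be any pole, and let $\Lambda(x)$ be the leading Laurent coefficient of $R$ there. It is nonzero and nilpotent, and $\Lambda_x=[L(\zeta_j),\Lambda]$. By (3.1) and Cauchy's formula, $\Lambda\to0$ as $x\to\pm\infty$. Explicitly,

$$
\partial_x\Lambda_{12}=-2i\zeta_j\Lambda_{12}-2q\Lambda_{11},\qquad \partial_x\Lambda_{21}=2i\zeta_j\Lambda_{21}+2r\Lambda_{11},\qquad\Lambda_{11}^2=-\Lambda_{12}\Lambda_{21}.
$$

With $K=\max(\|q\|_\infty,\|r\|_\infty)$ and $S=|\Lambda_{12}|^2+|\Lambda_{21}|^2>0$, these equations give

$$
\Big|\partial_x\big(|\Lambda_{12}|^2-|\Lambda_{21}|^2\big)-4S\operatorname{Im}\zeta_j\Big|\le4KS.
$$

If $|\operatorname{Im}\zeta_j|>K$, then $|\Lambda_{12}|^2-|\Lambda_{21}|^2$ is strictly monotone and tends to zero at both ends, which is impossible. In the strip $|\eta|\le K$,

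$$
\operatorname{Im}\Omega(\xi+i\eta)=\eta\,\Omega'(\xi)(1+o(1))\qquad(|\xi|\to\infty).
$$

So this strip contains only finitely many nonreal $\zeta_j$. This proves finiteness.

The maximum principle now extends (3.1) to all large $\zeta$. For such $\zeta$, formula (3.3) holds for all $x,y$. The product $A(x_0,\zeta)$ is finite, so it equals $1+O(1/\zeta)$. The second column is treated in the same way. Thus $W=I+O(1/\zeta)$, and $W$ is rational.

Repeat the construction at $x\to-\infty$ to obtain a matrix $W_-$. The two half-planes exchange their roles in Lemma 3, so $W_-^{(1)}$ has a pole of order $\tilde n_j$ at $\zeta_j$. The ratio of the parallel vectors $W^{(1)}$ and $W_-^{(1)}$ is a rational function equal to $1$ at infinity. It has order $\tilde n_j-n_j$ at $\zeta_j$ and no other zeros or poles. These orders must sum to zero. ∎

Put $N=\sum n_j$. Then $N\ge1$, since $W=I$ would force $U=0$. The polynomial $D=\prod(\zeta-\zeta_j)^{l_j}$ satisfies (A1) because $l_j\le\nu_j$, and it satisfies (A2) by Lemmas 3 and 4. Define

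$$
P=W\operatorname{diag}\Big(\prod_j(\zeta-\zeta_j)^{n_j},\ \prod_j(\zeta-\zeta_j)^{\tilde n_j}\Big).
$$

By (3.6) and the Chinese remainder theorem, there is an invertible class $\beta$ modulo $D$, independent of $x$ and $t$, such that

$$
P=\zeta^NI+\zeta^{N-1}P_1+\dots+P_N,\qquad P^{(2)}\equiv wP^{(1)}\pmod D,\qquad w=\beta e^{-2i\varphi}. \tag{3.7}
$$

## 4. Inverse scattering problem and recovery of the potentials

In this section $D$ is any monic polynomial of degree $2N$, and $\beta$ is any invertible class modulo $D$.

### 4.1. Solution of the interpolation problem

Define

$$
\ell(p)=\sum_j\operatorname*{Res}_{\zeta=\zeta_j}\frac{pw}{D},\qquad H_n=\det\big(\ell(\zeta^{a+b})\big)_{0\le a,b<n}.
$$

Since $\partial_xw=-2i\zeta w$, formula (1.2) gives $\tau_n=(2i)^{n(n-2N)}H_n$.

**Lemma 5.** *Problem (3.7) is solvable at $(x,t)$ if and only if $\tau_N(x,t)\ne0$. The solution is then unique, $\det P=D$, and neither column of $P$ vanishes for any $\zeta$. Moreover,*

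$$
2i(P_1)_{12}=\tau_{N+1}/\tau_N,\qquad 2i(P_1)_{21}=\tau_{N-1}/\tau_N.
$$

*Proof.* If $\tilde p$ is the remainder of $wp$ modulo $D$, then $\tilde p/D=\sum_{a\ge0}\ell(\zeta^ap)\zeta^{-a-1}$ at infinity. So (3.7) asks for a monic $P_{11}$ of degree $N$ and a polynomial $P_{21}$ of degree less than $N$ such that

$$
\ell(\zeta^aP_{11})=0\quad(0\le a\le N-1),\qquad \ell(\zeta^aP_{21})=0\quad(0\le a\le N-2),\qquad \ell(\zeta^{N-1}P_{21})=1.
$$

If $H_N\neq0$, these linear systems have unique solutions. Cramer's rule gives $(P_1)_{12}=\ell(\zeta^NP_{11})=H_{N+1}/H_N$ and $(P_1)_{21}=H_{N-1}/H_N$, as claimed.

For any solution, $\det P$ is monic of degree $2N$ and divisible by $D$, so it equals $D$. If $H_N=0$, there is a polynomial $p\ne0$ such that $p$ and $\tilde p$ both have degree less than $N$. The row $(p,\tilde p)\operatorname{adj}P$ is then divisible by $D$ and has degree less than $2N$. Hence it vanishes, which contradicts $p\ne0$.

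A column of $P$ can vanish only at a root $\zeta_j$ of $D$, and then both columns vanish there. In that case $P/(\zeta-\zeta_j)$ satisfies the congruence modulo $D/(\zeta-\zeta_j)$. Its determinant, of degree $2N-2$, would be divisible by a polynomial of degree $2N-1$. This is impossible. ∎

**Lemma 6.** *If (A3) holds, then (1.3) solves the AKNS flow, and this solution determines $P$, $D$ and $\beta$.*

*Proof.* The matrix $\Psi=Pe^{-i\varphi\sigma_3}$ satisfies $\Psi^{(2)}\equiv\beta\Psi^{(1)}$ modulo $D$, and so do $\Psi_x$ and $\Psi_t$. Hence $\Psi_x\operatorname{adj}\Psi$ and $\Psi_t\operatorname{adj}\Psi$ are divisible by $D=\det\Psi$. With $\hat R=P\sigma_3P^{-1}$, the rational matrices

$$
\Psi_x\Psi^{-1}=P_xP^{-1}-i\zeta\hat R,\qquad\Psi_t\Psi^{-1}=P_tP^{-1}-i\Omega\hat R
$$

are therefore polynomials. Both $P_xP^{-1}$ and $P_tP^{-1}$ are $O(1/\zeta)$.

The first polynomial is thus $L$ with $U=i[\sigma_3,P_1]$, which is (1.3) by Lemma 5. It follows that $\hat R=\Psi\sigma_3\Psi^{-1}$ satisfies (2.1), so its expansion at infinity is $\mathcal R$. The second polynomial is then $M$, and the flow equation holds.

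The solution determines $\mathcal R$, and hence the rational matrix $\hat R$. The columns of $P$ are nowhere vanishing polynomial eigenvectors of $\hat R$ with prescribed leading coefficients, so they are determined too. Finally, $P$ determines $D$ and $\beta$. ∎

### 4.2. Behavior at infinity

**Lemma 7.** *Under (A1),*

$$
H_n=\sum_{\substack{0\le k_j\le l_j\\ \sum k_j=n}}Q_{\mathbf k}(x)\exp\Big(-2i\sum_jk_j\varphi(\zeta_j)\Big), \tag{4.1}
$$

*where $Q_{\mathbf k}$ is a polynomial of degree exactly $\sum_jk_j(l_j-k_j)$.*

*Proof.* Heine's formula reads

$$
H_n=\frac1{n!}\oint\!\cdots\!\oint\prod_{a<b}(s_a-s_b)^2\prod_{a=1}^n\frac{w(s_a)}{D(s_a)}\frac{ds_a}{2\pi i}, \tag{4.2}
$$

where the contours enclose all roots of $D$. Group the residues by the number $k_j$ of variables placed at $\zeta_j$, and write these variables as $\zeta_j+z$. By (A1), $\Omega$ may be replaced by $\Omega(\zeta_j)$ there. If $k_j>l_j$, the residue is zero, because the squared Vandermonde factor of this group has degree $k_j(k_j-1)>k_j(l_j-1)$.

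Otherwise, take out the exponential in (4.1). What remains is a function independent of $x$, holomorphic and nonzero at the origin, multiplied by one factor $\prod_{a<b}(z_a-z_b)^2\prod_a z_a^{-l}e^{-2iz_ax}$ for each group, with $(k,l)=(k_j,l_j)$. The residue of such a factor is

$$
k!\,(-2ix)^{k(l-k)}\det\Big(\frac1{(l-1-a-b)!}\Big)_{0\le a,b<k},
$$

where reciprocal factorials of negative integers are zero. Multiplying row $a$ by $(l-1-a)!$ reduces this determinant to a Vandermonde determinant, so it is nonzero. By homogeneity, the nonconstant Taylor terms of the holomorphic function contribute lower powers of $x$. ∎

**Proof of Theorem 1.** Section 3 assigns to every nonzero localized periodic solution a pair satisfying (A1) and (A2), for which (3.7) is solvable everywhere. Lemma 5 gives (A3). Since $Pe^{-i\varphi\sigma_3}$ solves (2.2), we have $U=i[\sigma_3,P_1]$, which is (1.3). The pair is unique by Lemma 6.

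Conversely, let $(D,\beta)$ be admissible. By Lemma 6, (1.3) is a smooth solution, and by (4.1) it is $T$-periodic. Define $\mathbf k^\pm$ by

$$
k_j^\pm=l_j\ \text{ if }\pm\operatorname{Im}\zeta_j>0,\qquad k_j^\pm=0\ \text{ if }\pm\operatorname{Im}\zeta_j<0,\qquad k_j^\pm=l_j/2\ \text{ if }\zeta_j\in\mathbb R.
$$

By (A2), $\sum_jk_j^\pm=N$. As $x\to\pm\infty$, compare any other term of any $H_n$ with the term indexed by $\mathbf k^\pm$. If the two indices differ at a nonreal root, the ratio is exponentially small. Otherwise it has exact order $|x|^{-e}$, where

$$
e=\sum_{\zeta_j\in\mathbb R}(k_j-l_j/2)^2\ge1.
$$

These bounds are uniform in $t$, and the derivatives of the ratios also tend to zero. So the solution is localized, and it decays exponentially if there is no real root. In $H_{N+1}$, the terms with $e=1$ arise by increasing one real entry of $\mathbf k^\pm$ by one. This gives (1.5).

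Finally, by (A3), the winding number of the loop $t\mapsto\tau_N(x,t)$, $0\le t\le T$, does not depend on $x$. For $x\to\pm\infty$ it equals $-\frac T\pi\sum_jk_j^\pm\Omega(\zeta_j)$. Equating the two values gives (1.4). By (A2), this identity is unchanged when a constant is added to $\Omega$. ∎

## 5. Symmetry reduction $r(x,t)=\gamma q^*(-x,t)$

From now on $\Omega=8\delta\zeta^4-\zeta^2$, and $\lambda$ is arbitrary. Since $\Omega$ is real and even, $\varphi^\#=\varphi$. If $P$ solves (3.7) for $(D,\beta)$, then applying $\#$ to the congruence shows that

$$
\tilde P=(-1)^N\begin{pmatrix}P_{22}^\#&-\gamma P_{21}^\#\\-\gamma P_{12}^\#&P_{11}^\#\end{pmatrix}
$$

solves it for $(D^\#,-\gamma/\beta^\#)$. The coefficient of $\zeta^{N-1}$ in $\tilde P$ gives the potentials

$$
\tilde q(x,t)=\gamma r^*(-x,t),\qquad\tilde r(x,t)=\gamma q^*(-x,t).
$$

By the uniqueness in Lemma 6, the reduction holds if and only if the two pairs coincide. This is condition (1.6).

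At a root $\zeta_j\in i\mathbb R$, condition (1.6) reads $|\beta(\zeta_j)|^2=-\gamma$, which forces $\gamma=-1$. This proves Theorem 2(a).

## 6. Soliton solutions

### 6.1. Existence of smooth solitons

**Proof of Theorem 2(b).** The zeros of $\Omega'=2\zeta(16\delta\zeta^2-1)$ are simple, so $l_j\le2$. Write $D=D_0D_1^2$, where $D_0$ has degree $2N_0$ and no real roots, and $D_1$ has $N_1=N-N_0$ simple real roots.

Put $e_j=1$ if $\gamma=-1$, and $e_j=\operatorname{sgn}\operatorname{Re}\zeta_j$ if $\gamma=1$. For $c>0$, define $\beta$ modulo $(\zeta-\zeta_j)^{l_j}$ by

$$
\beta\equiv e_j\operatorname{sgn}\operatorname{Im}\zeta_j\quad(\zeta_j\notin\mathbb R),\qquad\beta\equiv e_j\big(1+2c(\zeta-\zeta_j)\big)\quad(\zeta_j\in\mathbb R).
$$

Then (1.6) holds. We show that (A3) holds for large $c$.

Let $H^0$ be the determinant $H_{N_0}$ of the pair $(D_0,\beta)$, with $H^0=1$ if $N_0=0$. Suppose that $H^0$ vanishes at some point. Then there are polynomials $p\ne0$ and $\tilde p$ of degree less than $N_0$ with $\tilde p\equiv wp$ modulo $D_0$. Write $g^\dagger(\zeta)=g(\zeta^*)^*$. Since $D_0$ is real and $ww^\dagger\equiv-1$ modulo $D_0$, the polynomial $pp^\dagger+\tilde p\tilde p^\dagger$ is divisible by $D_0$. Its degree is less than $2N_0$, so it is zero. On the real axis this says $|p|^2+|\tilde p|^2=0$, a contradiction. Hence $H^0$ never vanishes.

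Now put $y=x+ic$. At a real root,

$$
w\equiv e_je^{-2i\varphi(\zeta_j)}\big(1-2iy(\zeta-\zeta_j)\big)\pmod{(\zeta-\zeta_j)^2}.
$$

In (4.2), a real root with $k_j=1$ contributes at most one power of $y$, and a real root with $k_j=0$ or $2$ contributes none. Thus

$$
H_N=\sum_{a=0}^{N_1}y^aE_a(x,t),
$$

where the $E_a$ do not depend on $c$. In $E_{N_1}$, one variable is evaluated at each real root. The resulting Vandermonde factors cancel $D_1^2$ in the other variables. Hence $|E_{N_1}|=C_0|H^0|$ for a constant $C_0>0$.

Each $E_a$ is a finite sum of terms with the exponentials of (4.1) for $D_0$, multiplied by bounded factors and by polynomials of at most the degrees stated there. The function $|H^0|$ is positive, periodic in $t$, and comparable to the dominant such term at both ends. Therefore $|E_a|\le C|H^0|$ on $\mathbb R^2$. Since $|y|\ge c$, the top term dominates everywhere for large $c$, and $H_N\ne0$. ∎

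**Proof of Theorem 2(c).** Let $\delta=0$. By (A1), every root of $D$ is real or purely imaginary. By (A1) and (A2), a real root is a zero of $\Omega'$, so it is $0$. All roots thus lie on $i\mathbb R$, and part (a) excludes $\gamma=1$. For $\gamma=-1$, apply part (b) to products of distinct factors $\zeta^2+s$ with $s>0$ and $s\in\lambda+\frac\pi T\mathbb Z$.

Let $\delta\neq0$. The roots of $\Omega-s$ satisfy

$$
\zeta^2=\frac{1\pm\sqrt{1+32\delta s}}{16\delta}.
$$

They avoid both axes when $1+32\delta s<0$, and this holds for infinitely many $s\in\lambda+\frac\pi T\mathbb Z$. For either sign of $\gamma$, part (b) applies to any product of distinct factors $(\Omega-s)/(8\delta)$ of this kind. ∎

### 6.2. One-soliton solutions

Let $N=1$. By (A2) and (1.6), either $D=(\zeta-i\eta_1)(\zeta+i\eta_2)$ with $\eta_1,\eta_2>0$, or $D=\zeta^2$. In both cases $\gamma=-1$.

In the first case, (1.4) becomes

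$$
\eta_1=\eta_2\qquad\text{or}\qquad8\delta(\eta_1^2+\eta_2^2)=-1. \tag{6.1}
$$

Both values of $\beta$ have modulus one, and (1.3) gives

$$
q=\frac{(\eta_1+\eta_2)\,e^{(\eta_1-\eta_2)x}}{\cosh\big((\eta_1+\eta_2)x+i\sigma\big)}\,e^{i\chi-2i(\eta_1^2+8\delta\eta_1^4)t},\qquad\chi,\sigma\in\mathbb R. \tag{6.2}
$$

Condition (A3) is $\cos\sigma\ne0$. The second alternative in (6.1) gives smooth solitons with different decay rates at the two ends. It occurs only for $\delta<0$.

If $D=\zeta^2$, then $f$ is a unimodular multiple of $x+ic$ with $c$ real, and

$$
q=\frac{e^{i\chi}}{x+ic}. \tag{6.3}
$$

Condition (A3) is $c\ne0$. Formulas (6.1)–(6.3) give all solutions of order one.

### 6.3. Standing waves and two-soliton solutions

**Proof of Theorem 2(d).** A standing wave is $(T,\lambda)$-periodic for every $T$. By Lemma 6, its polynomial $D$ does not depend on $T$. So (A1) forces $D$ to divide $\Omega-\lambda$. Conversely, if $D$ divides $\Omega-\lambda$, then $f=e^{-2i\lambda t}F(x)$, and $q$ is a standing wave. In particular $N\le2$.

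By Section 6.2, order one occurs exactly when $\gamma=-1$ and $\Omega-\lambda$ has a root on $i\mathbb R$. Such a root exists exactly when $\lambda\ge0$ if $\delta\ge0$, and when $\lambda\le\lambda_*$ if $\delta<0$.

Order two requires $\delta\ne0$ and $D=(\Omega-\lambda)/(8\delta)$. Condition (A2) then says that $D$ has no simple real root. This means $\lambda\le\lambda_*$ if $\delta>0$, and $\lambda\ge0$ if $\delta<0$. By parts (a) and (b), all these values occur for $\gamma=-1$. For $\gamma=1$, exactly those without a root on $i\mathbb R$ occur. Combining the cases gives the table. ∎

For $\gamma=-1$ and $\delta<0$, this proof also yields standing waves with two double imaginary poles, at $\lambda=\lambda_*$. We finish with two explicit waves for $\gamma=1$, each written up to a constant phase.

First take the roots $\zeta=\frac12(\pm\kappa\pm is)$, where $s,\kappa>0$ and $\kappa^2-s^2=1/(4\delta)$. Then $\lambda=-\frac\delta2(s^2+\kappa^2)^2$, and the class $\beta$ of Section 6.1 gives

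$$
u=\frac{2s\kappa\,\big(s\sinh sx\cos\kappa x+\kappa\cosh sx\sin\kappa x\big)}{\kappa^2\cosh^2sx+s^2\cos^2\kappa x}. \tag{6.4}
$$

This is the odd profile of the classical breather of the modified KdV equation (see [11]). It gives standing waves of (1.1) with $\gamma=1$ for every $\delta\ne0$.

Next let $\delta>0$, $\lambda=\lambda_*$ and $\kappa=1/(2\sqrt\delta)$, so that $D=(\zeta^2-\kappa^2/4)^2$. With $\beta$ as in Section 6.1 and $y=x+ic$, we find, up to the sign of $F$,

$$
F=\frac{i(\kappa y\sin\kappa x+\cos\kappa x)}{2\kappa^3},\qquad FF''-F'^2=\frac{\kappa^2y^2-\cos^2\kappa x}{4\kappa^4}.
$$

Using $r=-\tau_1/\tau_2$ and the reduction, we obtain

$$
u=\frac{2\kappa\,\big(\kappa(x+ic)\sin\kappa x+\cos\kappa x\big)}{\kappa^2(x+ic)^2-\cos^2\kappa x}. \tag{6.5}
$$

The two factors $\kappa y\pm\cos\kappa x$ of the denominator have imaginary part $\kappa c$. So (6.5) is smooth for every real $c\ne0$. Its tail is $2\sin(\kappa x)/x$.

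## 7. Conclusions

Every localized time-periodic solution of the nonlocal LPD equation is a finite-order soliton (1.3), and it determines its spectral data uniquely. Real spectral points occur only where the group velocity vanishes, and they produce $1/x$ tails. The restriction to $\gamma=-1$ made in [4] is necessary for time-periodic solutions when $\delta=0$, and is not necessary for any $\delta\ne0$. Since Theorem 1 uses no reduction, it also applies to the local and nonlocal Hirota and modified KdV equations.

Condition (A3) is a nonvanishing condition on an explicit exponential polynomial. We have solved it completely for $N=1$. For higher orders we have proved the necessary condition (1.4) and shown that every permitted real polynomial $D$ is realized. We do not give a closed-form description of all classes $\beta$ that satisfy (A3).

## References

1. M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, Phys. Rev. Lett. 110 (2013) 064105.
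2. M. J. Ablowitz, Z. H. Musslimani, Inverse scattering transform for the integrable nonlocal nonlinear Schrödinger equation, Nonlinearity 29 (2016) 915–946.
3. W. Liu, D.-Q. Qiu, Z.-W. Wu, J.-S. He, Dynamical behavior of solution in integrable nonlocal Lakshmanan–Porsezian–Daniel equation, Commun. Theor. Phys. 65 (2016) 671.
4. W.-K. Xun, S.-F. Tian, Inverse scattering transform for the integrable nonlocal Lakshmanan–Porsezian–Daniel equation, arXiv:2005.04011.
5. Y. Yang, T. Suzuki, X. Cheng, Darboux transformations and exact solutions for the integrable nonlocal Lakshmanan–Porsezian–Daniel equation, Appl. Math. Lett. 99 (2020) 105998.
6. W.-Q. Peng, Y. Chen, Long-time asymptotics for the integrable nonlocal Lakshmanan–Porsezian–Daniel equation with decaying initial value problem, arXiv:2305.05926.
7. W.-Y. Zhou, S.-F. Tian, X.-F. Zhang, On long-time asymptotics to the nonlocal Lakshmanan–Porsezian–Daniel equation with step-like initial data, arXiv:2307.09783.
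8. K. Chen, D.-J. Zhang, Solutions of the nonlocal nonlinear Schrödinger hierarchy via reduction, arXiv:1704.07641.
9. J. Yang, General N-solitons and their dynamics in several nonlocal nonlinear Schrödinger equations, arXiv:1712.01181.
10. R. Mandel, A uniqueness result for the sine-Gordon breather, arXiv:2102.01369.
11. J. Faya, P. Figueroa, C. Muñoz, F. Poblete, Uniqueness of quasimonochromatic breathers for the generalized Korteweg–de Vries and Zakharov–Kuznetsov models, arXiv:2404.09100.
12. M. Á. Alejo, A. J. Corcho, On the nonexistence of NLS breathers, arXiv:2408.09862.
13. J. Lenells, The defocusing nonlinear Schrödinger equation with t-periodic data: new exact solutions, arXiv:1412.3149.
14. J. Lenells, A. S. Fokas, The nonlinear Schrödinger equation with t-periodic data: I. Exact results, arXiv:1412.0304.
15. G. Neugebauer, R. Meinel, General N-soliton solution of the AKNS class on arbitrary background, Phys. Lett. A 100 (1984) 467–470.
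16. A. Doliwa, Hermite–Padé approximation, multiple orthogonal polynomials, and multidimensional Toda equations, arXiv:2310.15116.
17. F. Gesztesy, H. Holden, Soliton Equations and Their Algebro-Geometric Solutions, Vol. I, Cambridge University Press, 2003.
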